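# A short proof of the van Enter–Fey theorem on anisotropic bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Enter and Fey showed that the critical length of the three-dimensional $(a,b,c)$ bootstrap percolation model is doubly exponential, and found the order of its double logarithm. We give a short, self-contained proof. The lower bound avoids the Cerf–Cirillo crossing method. It follows straight segments backwards in time and ends with a union bound over independent events. No earlier result on bootstrap percolation is assumed.

## 1. Introduction

### The theorem

Fix integers $1\le a\le b\le c$, and write $(a_1,a_2,a_3)=(a,b,c)$ and $r=a+b+c$. The *neighbours* of a site $x\in\mathbb Z^3$ are the sites $x\pm se_j$ with $j\in\{1,2,3\}$ and $1\le s\le a_j$.

Let $A\subset\mathbb Z^3$ contain each site independently with probability $p$. In the cube $\Lambda=\{0,\dots,L\}^3$, the infected set evolves by
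$$A_0=A\cap\Lambda,\qquad A_{t+1}=A_t\cup\{x\in\Lambda: x\text{ has at least }r\text{ neighbours in }A_t\}.$$
Put $A_\infty=\bigcup_t A_t$. For integers $1\le\alpha\le\beta$ define
$$f_{\alpha,\beta}(p)=\begin{cases}p^{-\alpha}&\text{if }\alpha=\beta,\\ p^{-\alpha}\log^2(1/p)&\text{if }\alpha<\beta,\end{cases}$$
and write $f=f_{a,b}(p)$.

**Theorem** (van Enter and Fey [6]). *There are constants $\gamma,\Gamma>0$, depending only on $a,b,c$, such that the following hold as $p\to0$, uniformly in $L$.*

*(i) If $L\le\exp\exp(\gamma f)$, then $\mathbb P(A_\infty=\Lambda)\to0$.*

*(ii) If $L\ge\exp\exp(\Gamma f)$, then $\mathbb P(A_\infty=\Lambda)\to1$.*

The statement in [6] allows a factor $1+o(1)$ in $f$, which the constants absorb. We prove (i) in the stronger form
$$\max_{x\in\Lambda}\mathbb P(x\in A_\infty)\to0 .$$

### Previous work

The case $a=b=c=1$ is due to Schonmann [11] for (ii) and to Cerf and Cirillo [5] for (i). Balogh, Bollobás and Morris [3] found the sharp constant in that case. Van Enter and Fey [6] treated all $(a,b,c)$. Blanquicett [4] reproved their theorem and extended it to other thresholds and to all dimensions.

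Both [6] and [4] prove (i) by the Cerf–Cirillo method; see also Holroyd [9]. The method has five ingredients:

1. a merging algorithm that produces a spanned box of intermediate size;
2. a coupling with a stack of independent planar processes;
3. a bound on the probability that a planar process creates a large cluster;
4. a bound on the expected size of the small planar clusters;
5. a crossing estimate, which sums over the slices containing large clusters and over paths that hop between small clusters, using the van den Berg–Kesten inequality.

Two other methods give iterated-exponential lower bounds. Balister, Bollobás, Morris and Smith [2] use icebergs and hierarchies for general update rules; their theorem does not identify the order $f$. Koval and Peres [10] use a multiscale cover by rectangles for the nearest-neighbour majority rule in high dimensions.

### What is new

The contribution is the proof of (i), which to my knowledge is new. It does without the merging algorithm, the coupling, the expected cluster size and the crossing estimate. Ingredient 3 is replaced by a product of independent probabilities along one segment.

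The crossing estimate is delicate because small clusters that happen to touch can form a long connected path. We therefore ignore connectivity and look only at long straight segments of cells, called *rods*. From any active rod we can walk backwards in time, turning at right angles, until we reach a rare local pattern called a *nucleus*. In three dimensions we can do so while keeping any one coordinate fixed. Hence a long backward walk yields nuclei at many different heights, and this produces the second exponential.

Some ideas are borrowed. Choosing the earliest object that reaches a given scale goes back to Aizenman and Lebowitz [1]. The rod lengths for $a<b$ are adapted from van Enter and Hulshof [7]. A union bound over separated rare events, like (1) below, also appears in [10].

Part (ii) follows the classical growth strategy of [1, 7, 11, 6]. We prove it in full, including the planar estimates that [6] and [4] quote or sketch, and we need no renormalisation.

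The only outside tool is Harris's inequality [8], used once: under a product measure, decreasing events $E_1,\dots,E_k$ satisfy $\mathbb P(\bigcap_i E_i)\ge\prod_i\mathbb P(E_i)$.

Throughout, $p$ is sufficiently small in terms of $a,b,c$, and side lengths count sites. Sections 2 and 3 are independent of each other.

## 2. Proof of (i)

### 2.1 Cells and their times

Partition $\mathbb Z^3$ into *cells* $B_v=(c+1)v+\{0,\dots,c\}^3$, for $v\in\mathbb Z^3$. We refer to a cell by its index $v$, and the distance between cells $u$ and $v$ is $\|u-v\|_\infty$. Let
$$\tau(v)=\min\{t: B_v\text{ meets }A_t\setminus A_0\}\in\{1,2,\dots\}\cup\{\infty\}$$
be the time of the first new infection in $v$.

Call $v$ a *$j$-seed* if $B_{v-e_j}\cup B_v\cup B_{v+e_j}$ contains at least $a_j$ sites of $A$. This has probability at most $\kappa p^{a_j}$, where $\kappa=2^{3(c+1)^3}$.

**Lemma 1.** *Let $h\ge1$. Suppose that $\tau(v)<\infty$ and that no cell $v+se_j$ with $|s|<h$ is a $j$-seed. Then for some sign $\sigma\in\{\pm1\}$,*
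$$\tau(v)>\tau(v+\sigma e_j)>\dots>\tau(v+h\sigma e_j).$$

*Proof.* Let $T=B_{v-e_j}\cup B_v\cup B_{v+e_j}$. Cells have side $c+1$, so along each axis $i$, a site of $B_v$ has at least $a_i$ of its $2a_i$ neighbours in $B_v$. Its neighbours along axis $j$ all lie in $T$. It therefore has at most $r-a_j$ neighbours outside $T$.

Put $t=\tau(v)$. Some site of $B_v$ has at least $r$ neighbours in $A_{t-1}$, so $|T\cap A_{t-1}|\ge a_j$. As $v$ is not a $j$-seed, $T$ contains a site of $A_{t-1}\setminus A_0$. By the definition of $t$, this site is not in $B_v$. Hence $\tau(v+\sigma e_j)<\tau(v)$ for some sign $\sigma$.

If $h>1$, apply the same argument to $v+\sigma e_j$. One of the two cells next to it along axis $j$ has a smaller time. That cell cannot be $v$, so it is $v+2\sigma e_j$. Continue in this way. ∎

### 2.2 Rods and nuclei

We shall choose positive integers $\ell_1\le\ell_2=\ell_3=\ell$. Call a cell $v$ *$j$-helped* if some cell $v+se_j$ with $|s|<\ell_j$ is a $j$-seed. This event depends only on $A$ in the cells $v+se_j$ with $|s|\le\ell_j$. Its probability $\rho_j$ does not depend on $v$, and
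$$\rho_j\le2\kappa\ell_jp^{a_j}.$$

An *$i$-rod* is a set of cells $I=\{u+se_i:0\le s<\ell_i\}$. Its *position* is $\pi(I)=u$. Distances to or between rods are always measured using their positions.

An $i$-rod is a *nucleus* if, for some $j\ne i$, all its cells are $j$-helped. This event depends only on $A$ in the cells within distance $\ell$ of the rod. So for rods at pairwise distances greater than $2\ell$, these events are mutually independent.

**Lemma 2.** *Let $\delta=1/(50\kappa)$. The lengths can be chosen so that $\ell\le p^{-a-1}$, $\rho_2\le1/2$, and every rod is a nucleus with probability at most $e^{-\delta f}$.*

*Proof.* For $j\ne i$, the cells of an $i$-rod lie on distinct lines parallel to $e_j$, so they are $j$-helped independently. The rod is therefore a nucleus with probability at most $\sum_{j\ne i}\rho_j^{\ell_i}$.

If $a=b$, take $\ell_1=\ell=\lfloor p^{-a}/(4\kappa)\rfloor$. Then every $\rho_j$ is at most $1/2$, and the sum is at most $2\cdot2^{-\ell}\le e^{-\delta f}$.

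If $a<b$, take
$$\ell_1=\Big\lfloor\frac{p^{-a}\log(1/p)}{16\kappa}\Big\rfloor,\qquad \ell=\lfloor p^{-a-1/2}\rfloor .$$
For $j\ne1$ we have $a_j\ge a+1$, so $\rho_j\le2\kappa p^{1/2}\le p^{1/3}$, and
$$\rho_j^{\ell_i}\le p^{\ell_1/3}\le e^{-f/(49\kappa)}.$$
For $j=1$, note that not being a $1$-seed is a decreasing event. Harris's inequality gives
$$1-\rho_1\ge(1-\kappa p^a)^{2\ell_1}\ge\exp(-4\kappa p^a\ell_1)\ge p^{1/4}.$$
Here $i\ne1$, so $\rho_1^{\ell_i}\le\exp(-p^{1/4}\ell)\le e^{-f}$. The sum is thus at most $2e^{-f/(49\kappa)}\le e^{-\delta f}$. ∎

Fix these lengths, and set
$$n=\lfloor e^{\delta f/4}\rfloor,\qquad m=\lfloor n/(5\ell)\rfloor .$$
Each rod is a nucleus with probability at most $n^{-4}$. Since $n$ grows faster than any power of $1/p$, we have $m\ge\sqrt n$.

### 2.3 Walking backwards in time

The two lemmas of this subsection are deterministic. For a rod $I$ put $\tau(I)=\max_{v\in I}\tau(v)$, and call $I$ *active* if $\tau(I)<\infty$. A *chain* is a sequence of one or more active rods with strictly decreasing times, in which consecutive rods are at distance at most $\ell$.

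**Lemma 3.** *For every active rod $I$ and every axis $k\in\{1,2,3\}$, there is a chain from $I$ to a nucleus $J$ with $|\pi(J)_k-\pi(I)_k|<\ell$.*

*Proof.* If $I$ is a nucleus, stop. Otherwise let $i$ be its direction. There are three axes, so we can choose $j\notin\{i,k\}$. Some cell $v\in I$ is not $j$-helped. By Lemma 1, for some sign $\sigma$ the $j$-rod
$$I'=\{v+s\sigma e_j:1\le s\le\ell_j\}$$
satisfies $\tau(I')<\tau(v)\le\tau(I)$. It is within distance $\ell$ of $I$. Since $j\ne k$, all its cells have the same $k$th coordinate as $v$.

Repeat with $I'$ in place of $I$. The times decrease strictly, so we stop at a nucleus. Each of its cells has the same $k$th coordinate as some cell of the original rod. ∎

Say that a rod $I$ *escapes* if some chain starting at $I$ ends at distance greater than $n$ from $I$.

**Lemma 4.** *If some rod escapes, then there are a cell $u$ meeting $\Lambda$ and $m$ nuclei within distance $2n$ of $u$ whose pairwise distances exceed $2\ell$.*

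*Proof.* Choose an escaping rod $I$ with $\tau(I)$ minimal, and let $u=\pi(I)$. This cell meets $\Lambda$, because $\tau(u)<\infty$.

Take a chain along which $I$ escapes, and stop it at its first rod at distance greater than $n$ from $u$. Choose an axis $k$ and a sign $\sigma$ so that the *height*
$$H(J)=\sigma\,(\pi(J)_k-u_k)$$
exceeds $n$ at this last rod.

Along the chain, the height starts at $0$ and changes by at most $\ell$ per step. Since $5m\ell\le n$, for each $s=1,\dots,m$ the chain contains a rod $J_s$ with
$$(5s-1)\ell<H(J_s)\le5s\ell .$$
This is not the last rod, so it is within distance $n$ of $u$. It is not the first rod, so $\tau(J_s)<\tau(I)$, and by minimality $J_s$ does not escape.

Apply Lemma 3 to $J_s$ and the axis $k$. The resulting nucleus is within distance $n$ of $J_s$, hence within distance $2n$ of $u$. Its height lies strictly between $(5s-2)\ell$ and $(5s+1)\ell$. For different $s$, these heights differ by more than $2\ell$. ∎

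### 2.4 Conclusion

Take $\gamma=\delta/10$ and $L\le\exp\exp(\gamma f)$, so that $\log(L+1)=o(\sqrt n)$. At most $(L+1)^3$ cells meet $\Lambda$, and there are $3(4n+1)^3$ rods within distance $2n$ of a given cell. Lemma 4 and independence give
$$\mathbb P(\text{some rod escapes})\le(L+1)^3\big(3(4n+1)^3n^{-4}\big)^m\le(L+1)^3e^{-\sqrt n}\to0.\tag{1}$$

Fix $x\in\Lambda$, let $z$ be its cell, and put $h=\lceil p^{-1/2}\rceil$. Consider the following four events.

- **(E1)** $x\notin A$, and no cell $z+se_1$ with $|s|<h$ is a $1$-seed. This fails with probability at most $p+2h\kappa p$.
- **(E2)** Each of the two segments $\{z+se_1:1\le s\le h\}$ and $\{z-se_1:1\le s\le h\}$ contains a cell that is not $2$-helped. This fails with probability at most $2\rho_2^h\le2^{1-h}$.
- **(E3)** There is no nucleus within distance $2n$ of $z$. This fails with probability at most $3(4n+1)^3n^{-4}$.
- **(E4)** No rod escapes. The failure probability is bounded in (1).

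All four hold with probability tending to $1$, uniformly in $x$ and $L$.

Suppose that they hold and that $x\in A_\infty$. By (E1) we have $\tau(z)<\infty$, and Lemma 1 shows that all cells of one of the two segments in (E2) have finite times. One of these cells is not $2$-helped. Applying Lemma 1 to it gives an active $2$-rod within distance $\max(h,\ell)\le n$ of $z$. By Lemma 3 and (E4), there is a nucleus within distance $n$ of this rod. This contradicts (E3).

Hence $\max_{x\in\Lambda}\mathbb P(x\in A_\infty)\to0$, which proves (i). ∎

## 3. Proof of (ii)

### 3.1 Adding a layer

Let $1\le\alpha\le\beta\le c$. The *$(\alpha,\beta)$-model* on a rectangle is defined like the $(a,b,c)$-model, with range $\alpha$ along rows, range $\beta$ along columns, and threshold $\alpha+\beta$. The *$(\alpha)$-model* on a segment has range and threshold $\alpha$. A segment, rectangle or box $R$ is *filled* if the process run inside $R$ from $A\cap R$ infects all of $R$.

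We use Schonmann's dimensional reduction. Let $R$ be an infected rectangle or box with all sides at least $c$. Let $F$ be the layer of thickness one that extends $R$ in the direction $e_j$ or $-e_j$. The number of neighbours that a site of $F$ has in $R$ equals the range along axis $j$. So $F$ becomes infected provided it is filled in the model obtained by deleting that range.

A segment containing $\alpha$ consecutive sites of $A$ is filled in the $(\alpha)$-model. For a segment of $k\ge c$ sites,
$$\mathbb P(\text{it has no }\alpha\text{ consecutive sites of }A)\le(1-p^\alpha)^{\lfloor k/c\rfloor}\le e^{-p^\alpha k/(2c)}.\tag{2}$$

### 3.2 Two planar estimates

Put $K=\lceil p^{-c-1}\rceil$.

**Lemma 5.** *There is a constant $C=C(c)\ge1$ such that, for every $k\ge K$, a $k\times k$ square is filled in the $(\alpha,\beta)$-model with probability at least*
$$\theta_{\alpha,\beta}:=\exp\big(-Cf_{\alpha,\beta}(p)\big).$$

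*Proof.* We require a corner rectangle to lie in $A$, and then add rows and columns to it. These pieces are disjoint, so the corresponding events are independent.

Suppose $\alpha=\beta$. Start from a $c\times c$ square and add rows and columns alternately. Put $\varepsilon=p^\alpha/(2c)$. By (2), the probability of success is at least
$$p^{c^2}\prod_{i\ge1}(1-e^{-\varepsilon i})^2\ \ge\ p^{c^2}\exp\Big(\frac2\varepsilon\int_0^\infty\log(1-e^{-y})\,dy\Big).$$
The inequality holds because the integrand is increasing. The integral is finite, so the right side is $\exp(-O(p^{-\alpha}))$.

Suppose $\alpha<\beta$. Let $w=\lceil2c(c+2)p^{-\alpha}\log(1/p)\rceil$, so that $c\le w\le K$. Start from $c$ rows of length $w$. Add rows until there are $K$ of them, then add columns to reach a $K\times K$ square, and then add rows and columns alternately. By (2), the probability that some added segment is not filled is at most
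$$Kp^{c+2}+Ke^{-p^cK/(2c)}+2\sum_{i\ge K}e^{-p^ci/(2c)}.$$
This tends to $0$, since $p^cK\sim1/p$. The probability of success is therefore at least $p^{cw}/2=\exp(-O(p^{-\alpha}\log^2(1/p)))$. ∎

**Lemma 6.** *Let $m,n$ be any integers with $p^{-7c}\le m\le n$ and $n\ge\theta_{\alpha,\beta}^{-2}$. An $m\times n$ or $n\times m$ rectangle fails to be filled in the $(\alpha,\beta)$-model with probability at most $3n^2\exp(-m^{1/3})$.*

*Proof.* Let $k=\lfloor\sqrt m\rfloor$, so that $k\ge K$. The rectangle contains $\lfloor m/k\rfloor\lfloor n/k\rfloor\ge n/2$ disjoint $k\times k$ squares. By Lemma 5, the probability that none of them is filled is at most
$$\exp(-\theta_{\alpha,\beta}\,n/2)\le\exp(-\sqrt n/2)\le\exp(-m^{1/3}).$$

The rectangle contains at most $2n^2$ horizontal or vertical segments of $k$ sites. By (2) and the bound $p^c\ge m^{-1/7}$, each of them lacks $c$ consecutive sites of $A$ with probability at most
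$$\exp\big(-m^{5/14}/(4c)\big)\le\exp(-m^{1/3}).$$

If some square is filled and all these segments contain $c$ consecutive sites of $A$, then that square grows, one row or column at a time, to the whole rectangle. ∎

### 3.3 Conclusion

Set
$$N=\lceil\theta_{a,b}^{-2}\rceil,\qquad M=\lceil\exp(p^{-c-1})\rceil .$$
Then $p^{-7c}\le e^{1/p}\le N\le M$, and $M\ge\theta_{\alpha,\beta}^{-2}$ whenever $1\le\alpha\le\beta\le c$. Assume $L\ge\exp(N^4)$, which implies $L\ge M$.

Let $Q\subset\Lambda$ be any fixed cube of side $N$, and suppose that it is infected. A box in $\Lambda$ whose $j$th side is shorter than that of $\Lambda$ can always be extended within $\Lambda$ in one of the directions $\pm e_j$. So we can grow $Q$ to $\Lambda$ along a deterministic sequence of layers, in three stages.

1. Extend along axis 3 to an $N\times N\times M$ box. The layers are $N\times N$ squares, which must be filled in the $(a,b)$-model.
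2. Extend along axes 1 and 2 to a cube of side $M$. Each layer has one side equal to $M$ and the other between $N$ and $M$.
3. For $i=M,\dots,L$, pass from a cube of side $i$ to one of side $i+1$ by adding three layers. Their sides lie in $\{i,i+1\}$.

Lemma 6 applies to every layer. Hence the probability that the initial set $A\cup Q$ fails to infect $\Lambda$ is at most
$$9M^3\exp(-N^{1/3})+9\sum_{i\ge M}(i+1)^2\exp(-i^{1/3}).\tag{3}$$
This bound does not depend on $Q$ or $L$. It tends to $0$, because $M\to\infty$ and $\log M=O(p^{-c-1})$, while $N\ge e^{1/p}$.

Now let $A'$ be an independent copy of $A$. The cube $\Lambda$ contains $\lfloor(L+1)/N\rfloor^3\ge L$ disjoint cubes of side $N$. The probability that none of them lies in $A'$ is at most $\exp(-Lp^{N^3})$. This tends to $0$, since
$$Lp^{N^3}\ge\exp\big(N^4-N^3\log(1/p)\big)\to\infty .$$
Condition on $A'$, choose such a cube $Q\subset A'$, and apply (3). It follows that $A\cup A'$ infects all of $\Lambda$ with probability tending to $1$.

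The set $A\cup A'$ contains sites independently with probability less than $2p$. By monotonicity, at density $2p$ the cube $\Lambda$ is filled with probability tending to $1$, uniformly in $L\ge\exp(N^4)$. Finally, with $\Gamma=10\cdot2^aC$,
$$N^4\le\exp\big(9Cf_{a,b}(p)\big)\le\exp\big(\Gamma f_{a,b}(2p)\big).$$
Renaming $2p$ as $p$ proves (ii). ∎
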